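\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\S@L}{SL}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Twisting superspace forms]{Twisting superspace forms, \\ with applications to the type IIB effective action}
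\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute higher-derivative supersymmetric invariants of interacting type IIB supergravity by localizing the complex of on-shell superspace forms on the variety of square-zero supercharges. The invariants with eight and twelve derivatives correspond exactly to eigenfunctions of the Laplacian on the upper half-plane, with eigenvalues $3/4$ and $15/4$. In particular, the $R^4$ coupling has a supersymmetric completion to all orders in the fields, and the Green--Sethi equation is the only condition on its coefficient. At fourteen derivatives the space of invariants is finite-dimensional, so the known equation for the coefficient of $D^6R^4$ is not sufficient. At every order, the invariants modulo full superspace integrals are either finite-dimensional or built from finitely many Laplace eigenspaces. Such invariants occur with arbitrarily many derivatives.
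\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The low-energy expansion of type IIB string theory starts with supergravity and continues through an infinite series of higher-derivative couplings, each multiplied by a function of the axio-dilaton $\tau=x+iy$. The first few of these functions are among the rare quantities in string theory that are thought to be known at every value of the coupling. Green and Gutperle proposed that the coefficient of the eight-derivative term $R^4$ is the Eisenstein series $E_{3/2}$~\cite{GG}. Green and Sethi showed that supersymmetry requires this coefficient to satisfy $\Delta f=\frac34f$~\cite{GS}. There are similar equations for $D^4R^4$, with eigenvalue $15/4$, and for $D^6R^4$, with eigenvalue $12$ and a source quadratic in the $R^4$ coefficient~\cite{Sinha,GV,WY,GW}.

These equations are necessary conditions, obtained from a few terms in the supersymmetry variation or from amplitudes with few legs. They leave open whether a solution extends to an invariant of the nonlinear theory, and whether there are other invariants. The obvious construction fails: the linearized $R^4$ term is an integral over chiral superspace, but curved superspace has no chiral measure~\cite{dHSS}. The problem can be phrased in terms of the cohomology of superspace forms~\cite{HT,BH}, but the relevant groups are far too large to compute by solving Bianchi identities.

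Twisting suggests another approach. Costello and Li defined twisted supergravity as the expansion around a nonzero value of the supersymmetry ghost~\cite{CL}. Saberi and Williams computed the holomorphic twist of the free type IIB multiplet, and showed that it is controlled by the geometry of the variety of square-zero supercharges near the chosen point~\cite{SW}. Taken together, the twists describe the \emph{untwisted} theory everywhere except at the origin of ghost space. What is supported at the origin is the Berezin integral over all thirty-two odd coordinates. So the twists should compute the invariants modulo full superspace integrals, which are usually called F-terms. We carry out this computation.

We consider gauge-invariant Lagrangians that are supersymmetric on shell and even under the element $-1$ of the duality group. Theorem~\ref{thm:low} treats those with fewer than sixteen derivatives. At eight and twelve derivatives there is exactly one invariant for each solution of $\Delta f=\frac34f$ and $\Delta f=\frac{15}4f$, respectively, and in the first case $f$ is the coefficient of $R^4$. At ten derivatives there is only the Euler density. At fourteen derivatives the invariants form a \emph{finite-dimensional} representation of $\fsl_2$. Its largest summand has dimension seven, like the representation generated by the genus-three power $y^{-3}$. Thus almost no solution of $\Delta f=12f$ can be completed to an invariant. No other order below sixteen has any invariants.

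Theorem~\ref{thm:all} describes F-terms with any number $k$ of derivatives. They are finite-dimensional if $k\equiv2\bmod4$, and are built from finitely many eigenspaces of $\Delta$ if $k\equiv0\bmod4$. They are nonzero for every multiple of four from $k=20$ on. The list of F-terms therefore does not end with $D^6R^4$.

The idea of computing supersymmetric deformations fiber by fiber over a space of pure spinors is due to Movshev and Schwarz, who applied it to maximal super Yang--Mills theory~\cite{MS}; see also~\cite{CLWY}. The relation between supergravity invariants and representations of the duality group was developed in~\cite{BV}. Some of the twists that we need appear in~\cite{CL,RY}, and the possible twists are classified in~\cite{ESW,Hahner}. We use only the \emph{linearized} twists, which we compute directly. No conjecture about interacting twisted supergravity is assumed.

Our method does not produce component Lagrangians. We do not treat Chern--Simons couplings or the extension of an invariant to second order in its coefficient, and we leave the multiplicities of three small representations at fourteen derivatives undetermined.

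\subsection*{Notation}
We work over $\C$. We write $G=\Spin(10)$, with vector representation $V$ and chiral spin representation $S$. The complexified $R$-symmetry group is the torus $T\subset\SL_2$. The Laplacian is $\Delta=y^2(\partial_x^2+\partial_y^2)$. We write $\mathsf E_s$ for the $\fsl_2$-module of $T$-finite formal solutions of $\Delta f=s(s-1)f$ at the point fixed by $T$, and $\mathsf V_j$ for the irreducible module of dimension $2j+1$.

\section{Background}

\subsection{Superspace forms}\label{ssec:forms}
We use the on-shell superspace of Howe and West~\cite{HW}; see also~\cite{Schwarz}. Let $\xi^a$ and $\lambda^\pm$ be the even and odd parts of the supervielbein, and let $\omega$ be the Lorentz connection. Let $W$ be spanned by the linearized covariant fields and their derivatives, modulo the linearized field equations. It contains the scalars $\phi,\bar\phi$, which are disc coordinates on the upper half-plane, the dilatini $\chi,\bar\chi$, and the field strengths. The on-shell forms make up a dg algebra
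\[
\cA=\wedge[\xi,\omega]\otimes\C[\lambda^+,\lambda^-]\otimes\Sym W .
\]
It is graded by form degree $h$, by the weight $w$, which is twice the mass dimension, and by the $T$-charge $r$:
\[
\begin{array}{c|cccccc}
&\xi&\lambda^\pm&\omega&\phi&\bar\phi&\bar\chi\\\hline
(h,w,r)&(1,-2,0)&(1,-1,\pm1)&(1,0,0)&(0,0,4)&(0,0,-4)&(0,1,-3)
\end{array}
\]
All elements of $W$ have $h=0$, and all except the scalars have $w\geq1$. The differential has degree $(1,0,0)$, and Koszul signs are governed by $h+w$. We complete each homogeneous component in the independent variables $\phi,\bar\phi$, and take the direct sum of the components. We use the following properties.

\begin{enumerate}
\item The contractions $\partial/\partial\omega$ generate the action of $G$ by Cartan's formula. The basic elements form a subcomplex
\[
K\cong\big(\wedge[\xi]\otimes\C[\lambda^+,\lambda^-]\otimes\Sym W\big)^G,
\]
on which $H^\bullet(BG)$ acts through the Pontryagin forms $p_i$ and the Euler form.
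\item We have $d\xi^a=\lambda^+\Gamma^a\lambda^-$ modulo terms containing $\xi$. The differential does not decrease the number of fields. On $W$, to lowest order in the fields and up to a Lorentz rotation, it is $\xi^a\partial_a+\lambda^+D_++\lambda^-D_-$. Here $D_+\bar\phi=0$ and $D_-\bar\phi=\bar\chi$, and similarly for $\phi$.
\item The duality algebra $\fsl_2$ acts by derivations commuting with $d$ and $G$. It fixes $\xi$ and $\omega$, acts on the scalars by fractional linear vector fields, and rotates the other generators by a field-dependent element of $T$. Its root vectors have charge $\pm4$.
\end{enumerate}

A closed ten-form of weight $2k-20$ defines a Lagrangian with $k$ derivatives whose integral is locally supersymmetric on shell, and exact forms give total derivatives~\cite{GGKS,BH}. Since $-1\in\SL_2$ acts on $K$ by $i^r$, the \emph{space of invariants} that we study is the $\fsl_2$-module
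\[
\mathsf I_k=\bigoplus_{r\in4\Z}H^{10}(K)_{2k-20,\,r}.
\]
We pass from formal to smooth coefficient functions in \S\ref{ssec:auto}.

\subsection{The linearized theory}\label{ssec:linear}
Let $\cF$ be the BRST complex of linear functions on the jets of the linearized fields, ghosts, and antifields. For the four-form, the only antifield is that of the self-duality equation. This is a bounded complex of finitely generated free modules over $\C[P]$, where $P_a=\partial_a$ has weight two.

The cohomology of $\cF$ is $W$ in degree zero. In positive degrees it consists of the reducibility parameters. These are $\xi$, $\lambda^\pm$, and $\omega$, together with the constant scalar ghosts $\beta^\pm$ and $\gamma$ of the two- and four-forms, which have degrees $(2,-4,\pm2)$ and $(4,-8,0)$. Away from $P=0$, the complex $\cF$ is quasi-isomorphic to the rank $256$ bundle of polarizations on the light cone.

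The generators of $\cF$ satisfy $w\leq8$ and $h+w\leq5$, the extreme case being the antifields of $\beta^\pm$. Local cohomology at $P=0$ multiplies them by $H^{10}_0(\C[P])$, which has $h=10$ and $w\leq-20$. Hence
\begin{equation}\label{eq:bounds}
R\Gamma_0\cF\text{ is concentrated in }w\leq-12\text{ and }h+w\leq-5 .
\end{equation}

A square-zero supercharge $Q$ deforms the differential of $\cF$, linearly over $\C[P]$, to give the twist $\cF_Q$ of the free multiplet. The superspace algebra, extended by $\beta^\pm$ and $\gamma$, is the minimal model of the BRST algebra; see~\cite{Brandt} for this standard dictionary. So the deformation, transferred to $H^\bullet(\cF)$, is the linearization of $d$ at the point $\lambda=Q$. Here $d\beta^\pm$ and $d\gamma$ are given by the three- and five-form field strengths. The linear term of $d\beta^\pm$ is $\xi^a\,Q^\pm\Gamma_aQ^\pm$, and $d\gamma$ has no linear term. We write $\cT_Q$ for the linearized complex spanned by the generators of $\cA$ alone.

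We will need one consequence of the absence of higher-form conservation laws; compare~\cite{BBH}.

\begin{lem}\label{lem:low}
If $h\leq8$ and $w>0$, then $H^h(K)_w=0$. Moreover $H^2(K)_0=0$.
\end{lem}

\begin{proof}
Filter $K$ by the number of generators other than $\xi$, and then by the number of $\lambda$'s. The first page is $\bigoplus_j(\C[\lambda]\otimes H^\bullet(V;\Sym^jW))^G$, where $H^\bullet(V;-)$ is Koszul cohomology for the total momentum.

Regard $W^{\otimes j}$, for $j\geq1$, as a sheaf on $V^j$. Near any point other than the origin, one of the momenta is nonzero, and the corresponding factor $W$ has a free resolution of length one. The Koszul cohomology sheaves are then concentrated in degrees nine and ten. So in degrees at most eight we may replace $W$ by $R\Gamma_0W$. By~\eqref{eq:bounds} and the list of reducibility parameters, $R\Gamma_0W$ has nonpositive weights, and its weight-zero part is $\fso(10)^\vee[-2]$. Both $\xi$ and $\lambda$ have negative weight. In degrees at most eight, the first page therefore vanishes in positive weight, and in weight zero it is $\Sym(\fso(10)^\vee[-2])^G$.
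\end{proof}

\subsection{The nilpotence variety}
The square-zero supercharges form the variety
\[
Y=\{(\lambda^+,\lambda^-)\in S\oplus S:\lambda^+\Gamma^a\lambda^-=0\}.
\]
The nonzero pure spinors form one $G$-orbit in $S$, and the impure spinors form another~\cite{Igusa}. Let $U_\pm\subset S\oplus S$ be the open set where $\lambda^\pm$ is impure. At a point of $Y$ outside $U_+\cup U_-$, every linear combination of $\lambda^+$ and $\lambda^-$ is pure. Such points form three strata: the origin, the set $Y_1$ where $\lambda^\pm$ span a line, and the set $Y_2$ where they span a plane. The last is a single $G$-orbit.

We use three base points. The stabilizer of each is the product of a Levi factor $L$ and a unipotent group. Each point has weight one for a rational cocharacter $t$ commuting with $L$:
\[
\begin{array}{lll}
Q_7=(\text{impure},0), & L=\Spin(7), & t=2z_1,\\
Q_5=(\text{pure},0), & L=\SL_5, & t=\tfrac25z_5,\\
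Q_3\in Y_2, & L=\SL_3\times\SL_2, & t=\tfrac23z_3.
\end{array}
\]
Here $z_j$ generates the center of $\mathfrak{gl}_j\subset\fso(2j)\subset\fso(10)$, with eigenvalues $\pm1$ on $\C^{2j}$. We call $Q_7$ and $Q_5$ \emph{chiral}, and put $t'=t$ for them. For $Q_3$, let $t'$ be the rotation of the remaining four directions under which $Q_3^\pm$ has weight $\pm1$.

The \emph{twisted gradings} are $(h-t,\,w+t,\,r-t')$, with signs chosen so that the coordinates along $Q$ have degree zero. They agree with the old gradings on $G$-invariant elements, and $h+w$ is unchanged. Whenever a base point has been chosen, $(h,w,r)$ denotes the twisted gradings. All elements of $W$, and all components of $\omega$ along the stabilizer, have nonnegative twisted weight.

\subsection{The general structure of the computation}

\subsubsection{Supports}
The differential is a differential operator in $\lambda$, so $K$ can be localized on $G$-stable subsets of $S\oplus S$. Here is a concrete model. For a smooth equivariant map $X\to S\oplus S$ with $X$ affine, let $K(X)$ be the basic part of
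\[
\Omega^\bullet(X)\otimes_{\Omega^\bullet(S\oplus S)}\cA ,
\]
completed in the scalars. Filter it by the degree $h+w$ in the second factor. The associated graded differential is the relative de Rham differential of $X$. So pulling back along a bundle of affine spaces is a quasi-isomorphism.

For a $G$-stable open set, we take for $X$ its equivariant Jouanolou torsor, which is an affine variety and a bundle of affine spaces over that set. We define the complex $K_Z$ with supports in $Z$ as a mapping fiber. Excision and Mayer--Vietoris hold because they hold on the associated graded. All of these complexes carry the actions of $\fsl_2$ and $H^\bullet(BG)$. Write $K^\circ$ for the complex on the complement of the origin.

\begin{lem}\label{lem:origin}
The complex is acyclic on the complement of $Y$. The complex $K_{\{0\}}$ is concentrated in degrees $h\leq10$ and weights $w\geq12$.
\end{lem}

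\begin{proof}
On the Jouanolou torsor of the complement of $Y$ there are equivariant functions $a_b$ with $a_b\,\lambda^+\Gamma^b\lambda^-=1$. Then $d(a_b\xi^b)$ is $1$ plus a nilpotent element, so $1$ is exact. The local cohomology of $\C[\lambda]$ at the origin is spanned by the derivatives of $\delta^{32}(\lambda)$. This class has degree $0$ and weight $32$, and each derivative has degree $-1$ and weight $1$.
\end{proof}

The elements of degree ten in $K_{\{0\}}$ are the integral forms $\delta^{32}(\lambda)\,\xi^{10}\,\Psi$, with $\Psi$ a scalar superfield. Their images in $\mathsf I_k$ are the full superspace integrals, or D-terms. We write $\mathsf F_k$ for the quotient of $\mathsf I_k$ by the D-terms. By Lemma~\ref{lem:origin},
\begin{equation}\label{eq:F}
\mathsf F_k=\bigoplus_{r\in4\Z}H^{10}(K^\circ)_{2k-20,\,r},\qquad\text{and}\qquad\mathsf I_k=\mathsf F_k\ \text{ for }k<16 .
\end{equation}

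\subsubsection{Slices}\label{sssec:slices}
Let $Q$ be a base point, and let $\Sigma$ be an affine subspace through $Q$, stable under $L$ and the twisted gradings, and complementary to the orbit. Let $\cA_\Sigma$ be the quotient of $\cA$ by the equations of $\Sigma$ and their differentials. The latter determine the components of $\omega$ transverse to the stabilizer. So $\cA_\Sigma$ is freely generated by the coordinates on $\Sigma$, by $\xi$ and $W$, and by the components of $\omega$ along the stabilizer. Its linearization at $Q$ is quasi-isomorphic to $\cT_Q$.

The coordinates on $\Sigma$ have nonpositive weight. Write $\sigma$ for those of negative weight. In each bidegree $(h,w)$, the algebra $\cA_\Sigma$ has finite rank over the functions of the scalars and of the weight-zero coordinates.

\begin{lem}\label{lem:slice}
For $Q=Q_7$, the complex $K(U_+)$ is quasi-isomorphic to the $L$-basic part of $\cA_\Sigma$. For $Q=Q_5$ and $Z=Y_1\cap\{\lambda^+\neq0\}$, or for $Q=Q_3$ and $Z=Y_2$, the complex $K_Z$ is quasi-isomorphic to the $L$-basic part of the local cohomology of $\cA_\Sigma$ along $\sigma=0$. The same holds on $G$-stable open subsets.
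\end{lem}

\begin{proof}
Put $X=G\times_L\Sigma$. For $Q_3$, the weight grading contracts $\Sigma$ to $Q$. So $\Sigma$ is transverse to all orbits and meets $Y_2$ only in $Q$. For the chiral points, apply the same argument to $\lambda^+$ alone, since $\lambda^-$ is unrestricted. Thus $X\to S\oplus S$ is smooth.

The preimage of $Z$ is $G\times_L\{\sigma=0\}$, and the preimage of $U_+$ is all of $X$. In each case the preimage is a bundle of affine spaces over its image, with fiber the unipotent radical of the stabilizer. The local cohomology sheaf along $Z$ is a union of finite extensions of sheaves on $Z$. So the relative Poincar\'e lemma shows that pullback to $X$ is a quasi-isomorphism. Finally, $G$-basic forms on $G\times_L\Sigma$ are the same as $L$-basic forms on $\Sigma$.
\end{proof}

Three remarks make these complexes computable.

First, let $\cN_-$ be the span of the generators of negative weight, which in the cases with supports are $\xi$ and $\sigma$. Imposing supports replaces $\Sym\cN_-$ by
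\begin{equation}\label{eq:ber}
\Ber(\cN_-)\otimes\Sym(\cN_-^\vee).
\end{equation}
The line $\Ber(\cN_-)$ is spanned by $\prod\xi/\prod\sigma$, with its degree raised by the number of $\sigma$'s. This expression depends on $\cN_-$ only up to quasi-isomorphism.

Second, passing to basic elements deletes the components of $\omega$ along $L$. Suppose a simple factor of $L$ acts nontrivially on $H^\bullet(\cT_Q)$. Since the action is inner, its connection then represents a nonzero class, after adding suitable linear terms. That class is deleted, and the curvature of the modified connection has no linear term. If instead the factor acts trivially, deleting its connection creates new classes of degree $(2,0,0)$, namely the linear part of its curvature.

Third, at a chiral point the elements of $\fsl_2$ rescale $Q$ by functions of the scalars. Compensating by $t$, we obtain an action of $\fsl_2$ on $\cA_\Sigma$ that preserves $h$ and $w$.

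\subsubsection{The structure of the proofs}
The complex $K^\circ$ is an iterated extension of $K(U_+\cup U_-)$, $K_{Y_2}$, and $K_{Y_1}$. We proceed in three steps.
\begin{enumerate}
\item[\emph{a}.] We compute $H^\bullet(\cT_Q)$ at the three base points (\S\ref{sec:twists}).
\item[\emph{b}.] Near a chiral point, we show that the scalars and the spinors enter only through one variable $\ell$. Its square root appears when we move away from that point (\S\ref{sec:chiral}).
\item[\emph{c}.] We find the contribution of each stratum (\S\ref{sec:strata}). The square root of $\ell$ produces all of the Laplace eigenspaces. Everything else glues to finite-dimensional representations.
\end{enumerate}

\section{The linearized twists}\label{sec:twists}

Part (b) below is the twist found by Saberi and Williams~\cite[\S7.4]{SW}, with its gradings recorded. We give one proof for all three cases.

\begin{prop}\label{prop:twists}
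The cohomology of $\cT_Q$ is spanned by the following classes.
\begin{enumerate}
\item[(a)] For $Q_7$: one component $\xi$, of degree $(3,-4,2)$, and classes $\ell_j=\partial^j\bar\phi$ of degree $(-2j,4j,-4-2j)$, for $j\geq0$. Here $\partial$ is the translation dual to $\xi$. All are invariant under $L$.
\item[(b)] For $Q_5$: the scalar $\bar\phi$, and classes $y_{a,b}$ for $a\geq0$, $0\leq b\leq4$, and $(a,b)\neq(0,0)$. The space $y_{a,b}$ is dual to the divergence-free $b$-vector fields on $\C^5$ with coefficients of degree $a$. With $N=3a+2b-5$ and $\delta=a+b-2$, its degree is
\[
\big(1+\tfrac15N-\delta,\ \tfrac45N,\ \tfrac65N-4\delta\big).
\]
\item[(c)] For $Q_3$: classes $f_j^\pm$ for $j\geq1$, dual to the polynomials of degree $j$ on $\C^3$, and classes $v_j$ for $j\geq0$, dual to the divergence-free vector fields of degree $j$. Put $N=2j-3$ for $f^\pm_j$ and $N=2j-2$ for $v_j$. Then $(h,w)=(1-\frac13N,\frac43N)$, and the charges are $\pm2$ and $0$ respectively. The factor $\SL_2$ of $L$ acts trivially.
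\end{enumerate}
\end{prop}

\begin{proof}
Grade the twisted complexes by $h+w$. Since $H^\bullet(\cF)$ has $h+w\geq-4$, so does $H^\bullet(\cF_Q)$. By~\eqref{eq:bounds}, in this range $H^\bullet(\cF_Q)$ equals the hypercohomology of $\cF_Q$ on $V\setminus0$.

On the punctured light cone, the bundle of polarizations is the Fock module $\wedge^\bullet\cS\cdot\bar\phi$. Here $\cS$ is the rank eight bundle spanned by the operators $D_-$ modulo the Dirac equation. The supercharge $Q^+$ acts by contraction with the section $P_a\Gamma^aQ^+$ of $\cS^\vee$, and $Q^-$ acts by exterior multiplication.

(a) The section vanishes on a line, which has codimension eight in the cone. The complex is therefore the Koszul resolution of the structure sheaf of that line. Its hypercohomology is spanned by $\partial^j\bar\phi$ for $j\in\Z$, with $h+w=2j$. We keep $j\geq-2$. The classes with $j=-2$ and $j=-1$ have the degrees of $\gamma$ and $\beta^-$. To pass to $\cT_Q$ we delete $\beta^\pm$ and $\gamma$. Since the linear term of $d\beta^+$ is a nonzero component of $\xi$, that component becomes a new class.

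(b) The section vanishes on $\C^5$, which has codimension four in the cone. The cohomology sheaves are the exterior powers of the excess bundle. This is the rank four quotient $\Omega^1_{\PP^4}(2)$ of the ten-dimensional summand of $S$. Its generators have $(h,w,r)=(\frac15,\frac45,\frac65)$, and the momenta have $(-\frac25,\frac{12}5,-\frac25)$. So the group $H^i(\PP^4,\Omega^q(\nu))$ contributes with
\[
h+w=i+2\nu-3q,\qquad w=\tfrac{12}5\nu-4q,\qquad r=2q-\tfrac25\nu-4 .
\]
As $(w,r)$ determines $(\nu,q)$, there are no further differentials. By Bott's formula, the groups with $h+w\geq-4$ are $H^0(\Omega^q(\nu))$ for $\nu>q$, and $H^q(\Omega^q)$ for $q\leq2$. The former are the $y_{a,b}$, with $b=4-q$ and $a=\nu-q-1$, including $y_{0,0}=\beta^+$. The latter are $\bar\phi$, $\beta^-$, and $\gamma$. Deleting $\beta^\pm$ and $\gamma$ creates no new classes.

(c) First take cohomology for $Q^+$, as in (b). Then $Q^-$ acts by multiplication with a decomposable section of $\Omega^1_{\PP^4}(2)$, which vanishes on a plane $\PP^2$. The resulting sheaves are twists of $\Omega^j_{\PP^2}$, for $j=0,1,2$. The group $H^i(\PP^2,\Omega^j(\nu))$ contributes with
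\[
h+w=i+2\nu-3j-2,\qquad w=\tfrac83\nu-4j-4,\qquad r=2j-2 .
\]
Again there are no further differentials. For $j=0,1,2$, the global sections are $f^-_\nu$, $v_{\nu-2}$, and $f^+_{\nu-3}$, including $f_0^\pm=\beta^\pm$. The only other group in range is $H^1(\Omega^1)$, which is $\gamma$.
\end{proof}

\section{Chiral supercharges}\label{sec:chiral}

\subsection{Details on the weight-zero algebra}
Let $Q$ be $Q_7$ or $Q_5$. For $Q_7$, we first divide $\cA_\Sigma$ by the nine components of $\xi$ whose linear differentials are nonzero, and by their differentials. This is a quasi-isomorphism: after filtering by the number of $\xi$'s, it is a Koszul resolution. For $Q_5$, we delete the components of $\omega$ along $L$ and take $L$-invariants at the end. This is harmless in weight zero, where all other generators are $L$-invariant, so that the curvature vanishes.

The remaining weight-zero coordinates on $\Sigma$ are components of $\lambda^-$ of charge $-2$. We call them $\mu$. For $Q_7$ they form the vector representation of $\Spin(7)$, and for $Q_5$ there is only one. Put $n=\mu\cdot\mu$. A prime will denote the result of inverting $n$ and completing again in the scalars. This corresponds to restricting to the overlap with the opposite chart,
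\[
U'=U_+\cap U_-\qquad\text{or}\qquad Y_1'=Y_1\cap\{\lambda^+\neq0,\ \lambda^-\neq0\}.
\]

Let $I\subset\cA_\Sigma$ be the ideal generated by the generators of nonzero weight. It is stable under $d$ and $\fsl_2$, and the $I$-adic filtration is finite in each bidegree. Put $\cA_0=\cA_\Sigma/I$ and $\cN=I/I^2$. The associated graded of $\cA_\Sigma$ is $\Sym_{\cA_0}\cN$. Finally, put
\[
B=H^\bullet(B\Spin(7))=\C[p_1,p_2,p_3].
\]
For $Q_7$, these generators are the restrictions of the Pontryagin classes of $V$.

\begin{lem}\label{lem:zero}
The cohomology of $\cA_0$ is a polynomial ring $\C[\ell]$, on which $\fsl_2$ acts by fractional linear vector fields. Modulo $\phi$, we have $\ell=\bar\phi+cn$ with $c\neq0$.

For $Q_5$, the cohomology of $\cA_0'$ is $\C[\ell^{\pm1/2}]$. For $Q_7$, the $L$-basic cohomologies of $\cA_0$ and $\cA_0'$ are
\[
B[\ell]\qquad\text{and}\qquad B[\ell^{\pm1}]\oplus B[\ell^{\pm1}]\,\ell^{1/2}e ,
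\]
where $e$ has degree $(6,0,0)$. In each case $\fsl_2$ acts only through $\ell$.
\end{lem}

\begin{proof}
Filter by polynomial degree at $Q$. In each charge this filtration is complete, because $\mu$ and $\bar\phi$ have negative charge. By Proposition~\ref{prop:twists}, the first page is $\C[\bar\phi]$. So $\bar\phi$ extends to an $L$-invariant cocycle $\ell$, and its charge forces $\ell\equiv\bar\phi+cn\bmod\phi$. The differential of $\bar\phi$ contains the nonzero term $\mu\cdot\bar\chi$, which only $dn$ can cancel. Hence $c\neq0$. The root vector of charge $4$ takes $\ell$ to a nonzero constant, and the commutation relations then determine the action of $\fsl_2$.

Let $\cO$ be the ring of functions of $\phi$, $\bar\phi$, and $\mu$. Since $d\ell=0$, there is a map
\[
\Omega^\bullet_{\cO/\C[\ell]}\longrightarrow\cA_0 .
\]
For $Q_7$, it is compatible with the contractions along $L$. It is injective on generators and a quasi-isomorphism on linearizations at $Q$. So $\cA_0$ is obtained by freely adjoining generators of positive degree, whose linearized complex is acyclic at $Q$. By the graded Nakayama lemma, that complex is split acyclic over $\cO$. The map therefore remains a quasi-isomorphism after we invert $n$ and complete.

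Where $n\neq0$, the function $\ell$ is already a submersion along $\phi=\bar\phi=0$. The formal Poincar\'e lemma thus reduces us to the relative de Rham complex of the map $\mu\mapsto cn$ over $\C^\times$. For $Q_5$ this is a double cover. For $Q_7$ it is a family of quadrics $\Spin(7)/\Spin(6)$, trivialized by the square root of $n$. The equivariant cohomology of a fiber is $H^\bullet(B\Spin(6))=B\oplus Be$, where $e$ is the Euler class. The monodromy is the antipodal map, which sends $e$ to $-e$. This gives the stated formula. Finally, $\fsl_2$ acts trivially on $B$, and its action on $\ell^{1/2}e$ is determined by the relation $e^2\in B$.
\end{proof}

\subsection{The modules}
For a rational number $\rho$, let $M_\rho$ be the $\fsl_2$-module of densities on the $\ell$-line that is free over $\C[\ell]$ on one generator of charge $\rho$. Its charges are $\rho,\rho-4,\rho-8,\dots$, and the Casimir acts by $\frac\rho4(\frac\rho4+1)$. Define also
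\[
\Pi_\rho=\ell^{1/2}\C[\ell^{\pm1}]\otimes_{\C[\ell]}M_\rho .
\]
The root vectors send $\ell^a$ to nonzero multiples of $a\ell^{a-1}$ and $(a-\frac\rho2)\ell^{a+1}$. So $\Pi_\rho$ is irreducible when $\rho$ is an even integer. If $\rho\equiv2\bmod4$, its charges are the multiples of four, each occurring once. Frobenius reciprocity embeds it in the formal functions on the upper half-plane. Since an eigenspace of $\Delta$ also contains each charge once,
\begin{equation}\label{eq:PS}
\Pi_\rho\cong\mathsf E_{-\rho/4}=\mathsf E_{\rho/4+1}\qquad(\rho\equiv2\bmod4).
\end{equation}

\begin{lem}\label{lem:modules}
In each weight, $H^\bullet(\cN)$ is a free $\C[\ell]$-module, and $\cN\simeq\cA_0\otimes_{\C[\ell]}H^\bullet(\cN)$. Its fiber at $\ell=0$ is the part of $H^\bullet(\cT_Q)$ of that weight. As an $\fsl_2$-module, it has a filtration with one quotient $M_\rho$ for each basis vector of charge $\rho$ in this fiber.
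\end{lem}

\begin{proof}
The map $\C[\ell]\to\cA_0$ is a quasi-isomorphism, and $\cN$ is semi-free over $\cA_0$. So $\cN\simeq\cA_0\otimes^{\mathbb L}_{\C[\ell]}\cN$, and the derived fiber of $\cN$ at $\ell=0$ is the linearized complex in nonzero weights. The polynomial filtration shows that $H^\bullet(\cN)$ is finitely generated in each weight. A root vector acts on it compatibly with $\partial/\partial\ell$, so it has no torsion and is free. A free graded $\C[\ell]$-module with a compatible action of $\fsl_2$ is coinduced from its fiber, which is a representation of a Borel subalgebra. A composition series of the fiber gives the filtration.
\end{proof}

\section{The three strata}\label{sec:strata}

We call a pair $(w,r)$ with $w\in4\Z$ \emph{integral} if $r\equiv w/2\bmod4$, and \emph{half-integral} if $r\equiv w/2+2\bmod4$. All statements about the chart $\lambda^+\neq0$ apply to the chart $\lambda^-\neq0$ with the sign of $r$ reversed.

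\subsection{Impure spinors}
Let $\partial$ be the derivation $\ell_j\mapsto\ell_{j+1}$ of $\C[\ell_1,\ell_2,\dots]$, and let $\Phi_m$ be the part of
\[
\xi\cdot\C[\ell_1,\ell_2,\dots]/\operatorname{im}\partial
\]
in which the subscripts add up to $m$. It has degree $3-2m$ and weight $4m-4$. A monomial with $i$ factors $\ell_j$ has charge $2-2m-4i$. In particular, $\Phi_0$, $\Phi_2$, and $\Phi_3$ are spanned by $\xi$, $\xi\ell_1^2$, and $\xi\ell_1^3$, with charges $2$, $-10$, and $-16$.

\begin{prop}\label{prop:open}
The cohomology of $K(U_+)$ and of $K(U')$ vanishes unless $w=4m-4$ with $m\geq0$. For $m\neq1$, up to filtration,
\begin{align*}
H^\bullet(K(U_+))_w&=B[\ell]\otimes\Phi_m,\\
H^\bullet(K(U'))_w&=\big(B[\ell^{\pm1}]\oplus B[\ell^{\pm1}]\,\ell^{1/2}e\big)\otimes\Phi_m .
\end{align*}
A monomial of charge $\rho$ contributes $M_\rho\otimes B$ to the first line, and $\Pi_\rho\otimes Be$ to the second summand of the second line. For $m=1$ the two cohomologies are $B$ and $B\otimes\langle1,\ell^{-1}\xi\ell_1\rangle$.
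\end{prop}

\begin{proof}
Use the $I$-adic filtration. By Lemma~\ref{lem:modules}, the cohomology of $\Sym_{\cA_0}\cN$ is
\[
\C[\ell]\otimes\wedge[\xi]\otimes\C[\ell_1,\ell_2,\dots].
\]
In each weight it occupies at most two adjacent degrees. Differentials in the spectral sequence for $L$-equivariant cohomology lower this degree by at least three, so all of these classes lift to basic classes. By the Leray--Hirsch theorem, the first page is the tensor product of $\wedge[\xi]\otimes\C[\ell_1,\ell_2,\dots]$ with the rings of Lemma~\ref{lem:zero}.

By property (2) of \S\ref{ssec:forms}, the next differential sends $\ell_j$ to $\xi\ell_{j+1}$, for $j\geq1$. The charges allow no dependence on $\ell$ here. This map is injective on nonconstant polynomials. For $m\neq1$, what remains is the stated answer. It lies in odd degrees, so there are no further differentials. For $m=1$, the differential $\ell\mapsto\xi\ell_1$ on the following page gives the de Rham complex in the variable $\ell$.
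\end{proof}

\begin{rmk}
One can think of $\ell$ as the slope of a curve in the plane on which $\SL_2$ acts, and of $\Phi_m$ as a space of local functionals of that curve. The three cases above are then a length and the integrals of the square and the cube of the curvature, each weighted by an arbitrary function of the slope. Their Casimirs are $3/4$, $15/4$, and $12$.
\end{rmk}

\subsection{Lines of pure spinors}
At $Q_5$, the classes of negative weight are $y_{0,1}$, $y_{1,0}$, and $y_{0,2}$. The first consists of five components of $\xi$, and the others of five and ten components of $\sigma$. By~\eqref{eq:ber} they are replaced by their duals, for which $(N,\delta)$ is $(3,1)$, $(2,1)$, and $(1,0)$. The Berezinian has degree $(6,4,6)$. The classes $y_{1,1}$ are deleted, since they are the connection for $L$.

Call these duals, together with the $y_{a,b}$ with $N>0$, the \emph{excitations}. Each satisfies $0\leq\delta\leq N$. Let $\Theta$ be the $L$-invariant part of the product of the Berezinian with the free algebra on the excitations. Lemmas~\ref{lem:zero} and~\ref{lem:modules} give the following.

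\begin{prop}\label{prop:lines}
The $I$-adic spectral sequences for $Y_1\cap\{\lambda^+\neq0\}$ and for $Y_1'$ have first pages $\C[\ell]\otimes\Theta$ and $\C[\ell^{\pm1/2}]\otimes\Theta$. Consider a monomial in $\Theta$ with $j_+$ ordinary and $j_-$ dual excitations, with total $N$ equal to $5q$, and with total $\delta$ equal to $\delta$. Its degree is
\begin{equation}\label{eq:lines}
(h,w,\rho)=\big(6+q+j_+-j_--\delta,\ \ 4+4q,\ \ 6+6q-4\delta\big).
\end{equation}
It contributes $M_\rho$ to the first of these pages, and $\Pi_\rho$ to the half-integral part of the second.
\end{prop}

The weight is an integer only if $q$ is, so we only consider integers $q\geq0$.

\begin{lem}\label{lem:extreme}
The part of $\Theta$ with $\delta=0$ has one basis vector of degree $6-2q+4(a+b)$ for each pair of integers with $0\leq b\leq a\leq q$.
\end{lem}

\begin{proof}
The excitations with $\delta=0$ are $y_{2,0}\cong\Sym^2\C^5$ and $y_{0,2}^\vee\cong\wedge^2\C^5$. Both are even and have $N=1$. Their symmetric algebras are the multiplicity-free sums of the Schur modules with even rows and with even columns, respectively. An invariant corresponds to a pair of such diagrams that are complementary in a rectangle with five rows of length $2q$. The second diagram must then have rows $2(q-b),2(q-b),2(q-a),2(q-a),0$. This gives $j_-=4q-2(a+b)$ and $j_+=5q-j_-$. Now apply~\eqref{eq:lines}.
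\end{proof}

\subsection{Planes of pure spinors}
At $Q_3$ there are no coordinates of weight zero on $\Sigma$, and the scalars do not survive in $H^\bullet(\cT_Q)$. We can therefore filter by polynomial degree, counting dual generators with degree $-1$ and the Berezinian with degree $0$.

The classes of negative weight are $v_0$ and $f_1^\pm$. The Berezinian has degree $(3,0,0)$. The classes $v_1$ are deleted, and the curvature of the $\SL_2$ factor of $L$ contributes its Chern class $u$, of degree four and polynomial degree two. The excitations are now the duals of $v_0$ and $f_1^\pm$, with $N=2$ and $N=1$, and the classes with $N>0$. Let $\Xi$ be the $\SL_3$-invariant part of the product of the Berezinian with the free algebra on them.

\begin{prop}\label{prop:planes}
The spectral sequence for $K_{Y_2}$ has first page $\Xi\otimes\C[u]$. A monomial in $\Xi$ with $j_+$ ordinary and $j_-$ dual excitations, and with total $N$ equal to $3i$, has
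\[
h=3-i+j_+-j_-,\qquad w=4i,\qquad r\equiv2i\bmod4,\qquad|r|\leq6i .
\]
The class $p_1$ acts on the first page by a nonzero multiple of $u$. The class
\[
\zeta=p_3-\tfrac12p_1p_2+\tfrac18p_1^3
\]
raises polynomial degree by at least twelve.
\end{prop}

\begin{proof}
The first page and the gradings follow from Proposition~\ref{prop:twists}(c) and \S\ref{sssec:slices}. The excitations with odd $N$ are exactly those of charge $\pm2$, which gives the statements about $r$.

Choose the $\SL_3$ connection so that its curvature has no linear term. Its Chern classes $c_2$ and $c_3$ then have polynomial degree at least four and six. The Chern roots of $V$ are $\pm x_1,\pm x_2,\pm x_3,\pm x_4,\pm x_4$, with $x_1+x_2+x_3=0$. Put $a=x_1^2+x_2^2+x_3^2$ and $b=x_4^2$, which are multiples of $c_2$ and $u$. Then
\[
p_1=a+2b,\qquad p_2=\tfrac14a^2+2ab+b^2,\qquad p_3=c_3^2+\tfrac12a^2b+ab^2 .
\]
Substituting gives $\zeta=c_3^2$.
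\end{proof}

\subsection{Gluing}

\begin{prop}\label{prop:glue}
The cohomology of $K^\circ$ vanishes unless $w\in4\Z$ and $w\geq-4$. For fixed $h$ and $w$, its integral part is finite-dimensional. In half-integral degrees there is an exact sequence of $\fsl_2$-modules
\begin{equation}\label{eq:LES}
H^{h-1}(K_{Y_1'})\to H^h(K^\circ)\to H^{h-1}(K(U'))\to H^h(K_{Y_1'}).
\end{equation}
\end{prop}

\begin{proof}
The first statement can be read off from Propositions~\ref{prop:open}, \ref{prop:lines}, and~\ref{prop:planes}. These also show that the four chiral charts and $Y_2$ contribute only in integral degrees. In half-integral degrees, Mayer--Vietoris thus gives $K(U_+\cup U_-)\simeq K(U')[-1]$ and $K_{Y_1}\simeq K_{Y_1'}[-1]$. This proves~\eqref{eq:LES}.

Now consider integral degrees, with $h$ and $w$ fixed. The contribution of $Y_2$ is finite-dimensional. Each of the other two strata is an extension of the contribution of the chart $\lambda^-\neq0$ by the mapping fiber of the restriction from the chart $\lambda^+\neq0$ to the overlap. A monomial of charge $\rho$ in the chart $\lambda^+\neq0$, and its mirror image in the other chart, contribute as follows:
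\begin{equation}\label{eq:ranges}
r\geq-\rho\ \text{ on the chart }\lambda^-\neq0,\qquad r\geq\rho+4\ \text{ on the mapping fiber}.
\end{equation}
The second range is that of $\C[\ell^{\pm1}]/\C[\ell]$. There are finitely many monomials, and each contributes at most one dimension to each charge. So the charges are bounded below, and each occurs with finite multiplicity. Exchanging the charts shows that they are bounded above.
\end{proof}

\section{Applications: the type IIB effective action}

Recall that $w=2k-20$, and that we have restricted to $r\in4\Z$. These degrees are half-integral if $k\equiv0\bmod4$, and integral if $k\equiv2\bmod4$.

\subsection{Invariants with fewer than sixteen derivatives}

\begin{athm}\label{thm:low}
Let $k<16$. Then $\mathsf I_k=0$ unless $k$ is $8$, $10$, $12$, or $14$. In these cases:
\begin{enumerate}
\item[(a)] $\mathsf I_8\cong\mathsf E_{3/2}$ and $\mathsf I_{12}\cong\mathsf E_{5/2}$.
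\item[(b)] $\mathsf I_{10}$ is spanned by the Euler form.
\item[(c)] $\mathsf I_{14}$ is finite-dimensional. It is the sum of exactly one copy of $\mathsf V_3$ and of representations $\mathsf V_j$ with $j\leq2$.
\end{enumerate}
\end{athm}

\begin{proof}
By~\eqref{eq:F} we may work with $K^\circ$, and the vanishing follows from Proposition~\ref{prop:glue}.

(a) For $k=8$ we have $w=-4$, and $Y_1'$ does not contribute. By~\eqref{eq:LES}, $\mathsf I_8$ is the half-integral part of $H^9(K(U'))$. This is spanned by the classes $\ell^a\,\xi\,e$ with $a\in\frac12+\Z$, so it is $\Pi_2\cong\mathsf E_{3/2}$.

For $k=12$ we have $w=4$. The only monomial in $\Theta$ is the Berezinian, so $Y_1'$ contributes only in degree six. Hence $\mathsf I_{12}$ is again the half-integral part of $H^9(K(U'))$. This is spanned by the classes $\ell^a\,\xi\ell_1^2\,e\,p_1$, so it is $\Pi_{-10}\cong\mathsf E_{5/2}$.

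(b) Here $w=0$, and $Y_1$ does not contribute. Proposition~\ref{prop:open} and Mayer--Vietoris give
\[
H^\bullet(K(U_+\cup U_-))=B\oplus Bg,
\]
with $g$ of degree two. The cohomology of $K_{Y_2}$ is free of rank one over $\C[p_1]$, on a generator of degree three. Since $H^2(K)_0=0$, the connecting map takes $g$ to a nonzero multiple of this generator. It is therefore nonzero on $p_1^2g$. So its kernel on the span of $p_1^2g$ and $p_2g$ is a line, and this kernel is $\mathsf I_{10}$. The Euler form is not exact in $K$, because there are compact Ricci-flat ten-manifolds with nonzero Euler characteristic, such as a septic hypersurface in $\PP^6$.

(c) Here $w=8$, and $\mathsf I_{14}$ is finite-dimensional by Proposition~\ref{prop:glue}. It suffices to show that it vanishes in charges $r<-12$ and has dimension one in charge $-12$. We treat the strata in turn, using~\eqref{eq:ranges}.

On $U_+$, the only monomial is $\xi\ell_1^3$, with $\rho=-16$. So $U_+\cup U_-$ contributes nothing for $r<-12$. For $r=-12$ it contributes a free module $Bg$, with $g$ of degree $-2$.

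On $Y_1$ we have $q=1$ and $\delta\leq5$, so that $-8\leq\rho\leq12$. There is no contribution for $r<-12$. For $r=-12$, only the monomials with $\delta=0$ contribute. By Lemma~\ref{lem:extreme}, they have degrees $4$, $8$, and $12$.

On $Y_2$ we have $i=2$, so there is again no contribution for $r<-12$. For $r=-12$, all six excitations must be $f_2^-$ or $(f_1^+)^\vee$. These are a ternary quadratic form and a vector. Their invariants are generated by the determinant and by the value of the form on the vector. So the cohomology is free over $\C[u]$ on three classes $x_{-1},x_3,x_7$, whose subscripts are their degrees. Their polynomial degrees are $-2$, $2$, and $6$.

In charge $-12$, the three strata therefore contribute in degrees congruent to $2$, $0$, and $3$ modulo four. It follows that $H^6(K)$ and $H^{10}(K)$ are the kernels, in degrees six and ten, of the connecting map
\[
\kappa\colon Bg\to H^\bullet(K_{Y_2}).
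\]
By Lemma~\ref{lem:low}, $\kappa$ is injective on the span of $p_1^2g$ and $p_2g$. Since $p_1$ acts injectively on the target, $\kappa$ is also injective on the span of $p_1^3g$ and $p_1p_2g$. The remaining basis vector in degree ten is $\zeta g$. Its image is a multiple of $\zeta x_{-1}$, which has polynomial degree at least ten by Proposition~\ref{prop:planes}. But the target in degree eleven is spanned by $u^3x_{-1}$, $u^2x_3$, and $ux_7$, of polynomial degrees $4$, $6$, and $8$. So $\kappa(\zeta g)=0$, and the kernel is a line.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:low} provides checks, since the strata were computed independently. For $k=12$, the open stratum contributes $\Pi_{-10}$ in degree six, and $Y_1$ contributes $\Pi_6$ in degree seven. These must cancel, and indeed both are $\mathsf E_{5/2}$. For $k=14$ and $r=-12$, the dimensions in degrees $(-2,-1,0)$, $(2,3,4)$, and $(6,7,8)$ are $(1,1,0)$, $(1,2,1)$, and $(2,3,1)$. Each triple has alternating sum zero.
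\end{rmk}

\subsection{The $R^4$ coupling}
We now identify the leading term of the eight-derivative invariant. We use two standard facts about linearized vertices~\cite{WY}. There is no vertex with eight derivatives and fewer than four legs, and the only supersymmetric one with four legs is the linearized $R^4$ invariant.

\begin{prop}\label{prop:R4}
The lowest-order term of a nonzero neutral element of $\mathsf I_8$ is a nonzero multiple of the linearized $R^4$ invariant. Hence the isomorphism $\mathsf I_8\cong\mathsf E_{3/2}$ is given by the coefficient of $R^4$.
\end{prop}

\begin{proof}
Filter $K$ by the number of fields. We must show that the associated graded has no cohomology of degree $(10,-4,0)$ with five or more fields. Lemmas~\ref{lem:origin} and~\ref{lem:slice} apply to the associated graded. Its linearization at $Q$ is the direct sum of $W$ and $\cT_Q/W$. The generators of negative weight are the same as before, so the origin, $Y_1$, and $Y_2$ still do not contribute in weight $-4$. On $U_+$, that weight consists of $\xi$ times the algebra of weight zero.

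At $Q_7$, the weight-zero cohomology of $\cT_Q/W$ consists of $\mu$ and the $\fso(7)$ connection. That of $\cT_Q$ is spanned by $\bar\phi$. So that of $W$ consists of $\bar\phi$, of seven classes with $(h,r)=(1,-2)$, and of the $\fso(7)$ curvature, with $(h,r)=(2,0)$. Since $\xi$ has $(h,r)=(3,2)$, a neutral monomial of degree ten contains exactly four fields. The same holds on $U_-$.

At a point with $n\neq0$, the proof of Lemma~\ref{lem:zero} shows that the weight-zero cohomology of $\cT_Q$ is spanned by the linear part of $\ell$. That of $\cT_Q/W$ consists of the linear part of $n$ and the $\fso(6)$ connection. So that of $W$ is the $\fso(6)$ curvature alone. A monomial of degree nine on $U'$ thus contains exactly three fields. Mayer--Vietoris proves the first claim.

The coefficient of $R^4$ at $\phi=\bar\phi=0$ is therefore a nonzero $T$-invariant functional on $\mathsf I_8$. The second claim follows by Frobenius reciprocity.
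\end{proof}

\subsection{Smooth and automorphic coefficients}\label{ssec:auto}

\begin{cor}
Let $\Gamma\subset\SL_2(\mathbb R)$ be a discrete subgroup containing $-1$. The $\Gamma$-invariant couplings with smooth coefficients and with eight or twelve derivatives are in bijection with the smooth $\Gamma$-invariant solutions of $\Delta f=\frac34f$ or $\Delta f=\frac{15}4f$, respectively.
\end{cor}

\begin{proof}
In each degree and weight, a form is specified by finitely many coefficient functions of definite $T$-charge, and $d$ acts on them by invariant differential operators. So the complex with coefficients in an $(\fsl_2,T)$-module $E$ is $\Hom(M_\bullet,E)$, for a fixed complex $M_\bullet$ of projective modules in nonnegative degrees. With formal coefficients, this is the graded dual of $M_\bullet$.

Restrict to $r\in4\Z$ and to $k=8$ or $12$. Then $H^h(K)=0$ for $h<10$, by~\eqref{eq:LES} and Lemma~\ref{lem:low}. Hence $H_h(M_\bullet)=0$ for $h<10$, and
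\[
H^{10}\Hom(M_\bullet,E)=\Hom(H_{10}(M_\bullet),E).
\]
By Theorem~\ref{thm:low}, $H_{10}(M_\bullet)$ is the graded dual of $\mathsf E_s$, with $s=3/2$ or $5/2$. This module is generated by one $T$-invariant vector, subject only to the relation $\Delta=s(s-1)$. Now take for $E$ the $T$-finite smooth functions on $\Gamma\backslash\SL_2(\mathbb R)$.
\end{proof}

For $\Gamma=\SL_2(\Z)$, the solutions of polynomial growth are the multiples of $E_{3/2}$ and $E_{5/2}$. So the coupling $E_{3/2}R^4$ of~\cite{GG} has a supersymmetric completion, which is unique up to exact forms.

At fourteen derivatives, the Taylor series of the coefficient of any coupling lies in a quotient of $\mathsf I_{14}$. It therefore generates a finite-dimensional representation of $\fsl_2$. In particular, neither $y^4$ nor the Eisenstein series of eigenvalue $12$ is the coefficient of $D^6R^4$ in an invariant, although both solve $\Delta f=12f$. Two supersymmetric actions that agree at lower orders differ at this order by an invariant. So the lower orders fix the fourteen-derivative couplings considered here up to finitely many constants, with no appeal to duality or to boundary conditions.

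\subsection{F-terms at all orders}

\begin{athm}\label{thm:all}
The F-terms of type IIB supergravity have the following structure.
\begin{enumerate}
\item[(a)] If $k$ is odd, then $\mathsf F_k=0$. If $k\equiv2\bmod4$, then $\mathsf F_k$ is finite-dimensional.
\item[(b)] If $k\equiv0\bmod4$, then $\mathsf F_k$ has finite length, and its composition factors are modules $\mathsf E_s$ with $s\in\frac12+\Z$.
\item[(c)] If $k=20+4j$ with $j\geq0$, then $\mathsf E_{(3k-26)/4}$ occurs in $\mathsf F_k$. Its multiplicity is at least the number of partitions of $j$ into at most three parts.
\end{enumerate}
\end{athm}

\begin{proof}
Parts (a) and (b) follow from~\eqref{eq:F}, \eqref{eq:PS}, and Propositions~\ref{prop:open}, \ref{prop:lines}, and~\ref{prop:glue}.

For (c), put $m=(k-8)/2$, so that $w=4m-4$ and $m/2=j+3$. The module in question is $\Pi_{2-6m}\cong\Pi_{6m-6}$. By~\eqref{eq:LES}, its multiplicity in $\mathsf F_k$ is at least its multiplicity in $H^9(K(U'))$ minus its multiplicity in $H^{10}(K_{Y_1'})$.

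On $U'$ it comes from the monomial $\xi\ell_1^m$, which is not a total derivative. To reach degree nine, we multiply by $e$ and by an element of $B$ of degree $2m$. The multiplicity is thus the number of partitions of $j+3$ into at most three parts.

On $Y_1'$ we have $q=m-2$, and the charge in~\eqref{eq:lines} is $6m-6-4\delta$. So we need $\delta=0$ or $\delta=3m-2$. In the first case, Lemma~\ref{lem:extreme} shows that degree ten requires $a+b=j+3$. The multiplicity is then at most the number of partitions of $j+3$ into at most two parts.

In the second case, degree ten requires $j_+-j_-=2m+4$. But the sum of $N-\delta$ over all excitations in the monomial is $5q-\delta=2m-8$. Every excitation has $N-\delta\geq1$, except for $y_{0,3}$, which has ten components and is odd. So $j_+\leq2m+2$, and this case does not occur.

The difference of the two multiplicities is at least the number of partitions of $j+3$ into exactly three parts. This equals the number of partitions of $j$ into at most three parts.
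\end{proof}

\end{document}
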